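\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage{natbib}
\usepackage[colorlinks=true,linkcolor=red,urlcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\title{Simpler Kernel Matrix Summation via Density Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the main theorem of Backurs, Indyk, Musco and Wagner (2021): for kernels with fast density estimation, the sum of the entries of an $n\times n$ positive semidefinite kernel matrix can be approximated to $1+\eps$ relative error in time sublinear in $n$.

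Our algorithm samples rows and columns independently, and uses constant-factor density estimates only to choose which rows of the sample to sum exactly. The analysis consists of one application of Cauchy--Schwarz and two variance bounds. It also gives a somewhat better running time than the original.
\end{abstract}

\section{Introduction}

A kernel $k$ and points $x_1,\ldots,x_n\in\R^d$ define a kernel matrix $K\in\R^{n\times n}$ by $K_{i,j}=k(x_i,x_j)$. For the Gaussian kernel $\exp(-\|x-y\|_2^2)$ and many others, $K$ is positive semidefinite (PSD), has entries in $[0,1]$, and has ones on its diagonal. One of the most basic statistics of such a matrix is its sum $s(K)=\sum_{i,j}K_{i,j}$.

\citet{bimw} showed that $s(K)$ can be approximated without reading most of the points. Their tool is kernel density estimation (KDE). Suppose that densities of value at least $\mu$ can be estimated to relative error $\eta$ in $O(d/(\mu^p\eta^2))$ time per point. Their main theorem (Theorem 4 of the arXiv version) gives a $(1+\eps)$-approximation of $s(K)$, with probability $1-1/n^{\Theta(1)}$, in time
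\begin{align}\label{eq:old}
O\left(dn^{\frac{2+5p}{4+2p}}\log^2(n)/\eps^{\frac{8+6p}{2+p}}\right)
=O\left(\frac{d\sqrt n\,\log^2 n}{\eps^4}\cdot\left(\frac n\eps\right)^{\frac{2p}{2+p}}\right).
\end{align}
Their algorithm returns the median of $O(\log n)$ runs, each of which samples $O(\sqrt n/\eps^2)$ points.

\paragraph{Our results}
We reprove this theorem with a four-line algorithm and a one-page analysis. With the same number of samples and the same success probability, we obtain running time
\begin{align}\label{eq:new}
O\left(\frac{d\sqrt n\,\log^2 n}{\eps^4}\cdot n^{\frac{p}{1+p}}\right).
\end{align}
Since $\frac{p}{1+p}\le\frac{2p}{2+p}$, this implies \eqref{eq:old} for every $p\ge0$. It is sublinear in $n$ for all $p<1$, whereas \eqref{eq:old} requires $p<2/3$. See Table~\ref{tab:main}.

The original statement lists $O(\sqrt n/\eps^2)$ samples, omitting the factor $\log n$ that its proof spends on repetition. We keep this factor explicit, and show in Section~\ref{sec:lower} that it cannot be avoided.

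\begin{table}[h]
\centering\small
\begin{tabular}{|c|c|c|c|c|c|}
\hline
Kernel & KDE algorithm & $p$ & \citet{bimw} & This paper & \citet{ssx}\\
\hline
Gaussian & \citet{ckns} & $0.173$ & $0.659$ & $0.647$ & $0.587$\\
Exponential & \citet{ckns} & $0.1$ & $0.595$ & $0.591$ & $0.550$\\
Laplacian & \citet{biw} & $0.5$ & $0.900$ & $0.833$ & $0.750$\\
\hline
\end{tabular}
\caption{The exponent of $n$ in the time to approximate $s(K)$, rounded and ignoring $o(1)$ terms.}
\label{tab:main}
\end{table}

\paragraph{Related work}
The outline of our proof comes from \citet{bimw}: sample about $\sqrt n$ points, use positive semidefiniteness to control the variance, and process the sample by combining KDE with exact row sums. \citet{ssx} refined their algorithm and obtained time $\tilde O(dn^{(1+p)/2}/\eps^4)$. For $0<p<1$ this is faster than \eqref{eq:new}, and we do not claim a record running time. Both papers also study the top eigenvalue of $K$, which we do not consider.

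The tools we use are classical. Our first variance computation is the usual one for U-statistics \citep{hoeffding}. For the kernel that tests equality, it is essentially the analysis of collision counting in distribution testing \citep{gr,bfrsw}. Our second is that of the importance sampling estimator of \citet{hh}. Sampling the rows of a kernel matrix according to weights obtained from KDE appears in \citet{biksz}. Our contribution is to combine these tools so that most of the earlier argument becomes unnecessary.

\paragraph{Our Techniques}
We make two changes to the algorithm of \citet{bimw}.

First, we sample the rows and the columns \emph{independently}. A principal submatrix overrepresents the diagonal of $K$, so the earlier proof works with off-diagonal sums. It needs a hierarchy of KDE structures to exclude each query point from its own density. It also needs a lemma on off-diagonal row sums that applies only when their total is large, and a variance bound with two cases. With independent samples, the plain average of the sampled block is unbiased, and the diagonal needs no special treatment. No hierarchy is needed, and the row sum lemma becomes the Cauchy--Schwarz inequality.

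Second, we use the density estimates only as \emph{sampling weights}. The earlier proof sorts the rows into three classes: heavy rows are estimated by high-accuracy KDE, light rows are sampled uniformly, and negligible rows are discarded. We treat all rows alike, sampling each in proportion to a crude upper bound on its sum. This estimator is unbiased for any positive weights, so there is no KDE error or truncation error to track, and constant-factor KDE suffices.

\section{Preliminaries}

We use the setting of \citet{bimw}. In particular, one kernel evaluation takes $O(d)$ time, and $p\ge 0$ is a constant.

\begin{definition}[Nice Kernel]\label{def:nice}
A symmetric function $k:\R^d\times\R^d\to[0,1]$ is \emph{nice} if all of its kernel matrices are PSD and have ones on the diagonal.
\end{definition}

\begin{definition}[Fast KDE]\label{def:fast}
A kernel $k$ has \emph{fast KDE with exponent $p$} if the following holds. Given points $b_1,\ldots,b_m$, not necessarily distinct, an accuracy $\eta$ and a threshold $\mu$, one can build a randomized data structure in time $O(dm/(\mu^p\eta^2))$ that answers a query $a\in\R^d$ in time $O(d/(\mu^p\eta^2))$. Let $f=\frac1m\sum_jk(a,b_j)$. With probability at least $2/3$, the answer lies in $(1\pm\eta)f$ if $f\ge\mu$, and is at most $3\mu$ if $f<\mu$.
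\end{definition}

The last clause says that a density below the threshold is not reported as large. \citet{bimw} leave this implicit and rely on it to identify the heavy rows, while \citet{ssx} include such a clause in their definition. For completeness, Appendix~\ref{app:promise} shows that \eqref{eq:old} holds even without it.

We use KDE in only one way. Let $\tilde f$ be an answer for $\eta=1/2$, and put $w=2\max(\tilde f,\mu)>0$. With probability at least $2/3$,
\begin{align}\label{eq:weights}
f\le w\le 6(f+\mu).
\end{align}
Indeed, a correct answer gives $f\le w\le 3f$ when $f\ge\mu$, and $2\mu\le w\le6\mu$ when $f<\mu$. Now take the median of $w$ over $O(\log m)$ independent structures. By the Chernoff and union bounds, for any $m$ fixed queries, \eqref{eq:weights} then holds for all of them with probability at least $9/10$. The total time is $O(dm\mu^{-p}\log m)$.

\section{Sublinear Time Kernel Sum}\label{sec:sum}

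\begin{theorem}\label{thm:main}
Let $k$ be a nice kernel that has fast KDE with exponent $p$, let $K$ be its kernel matrix on $n\geq 2$ points in $\R^d$, and let $\eps,\delta\in(0,1)$ with $\delta\le 1/2$. There is an algorithm that samples $O(\sqrt n\log(1/\delta)/\eps^2)$ points, runs in time
\[
O\left(dn^{\frac12+\frac p{1+p}}\left(\frac1{\eps^4}+\frac{\log n}{\eps^2}\right)\log\frac1\delta\right),
\]
and returns a value in $(1\pm\eps)s(K)$ with probability at least $1-\delta$.
\end{theorem}

Taking $\delta=1/n^{\Theta(1)}$ gives \eqref{eq:new}, and hence \eqref{eq:old}. The algorithm returns the median of $O(\log(1/\delta))$ independent runs of Algorithm~\ref{alg:sum}.

\begin{algorithm}[h]
\caption{Kernel Sum by Importance Sampling}\label{alg:sum}
{\bfseries parameters}: $m=\lceil C\sqrt n/\eps^2\rceil$, \ $\mu=n^{-1/(1+p)}$, \ $t=\lceil C\mu n/\eps^2\rceil$, \ where $C=1000$.
\begin{algorithmic}[1]
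\STATE Draw $a_1,\ldots,a_m,b_1,\ldots,b_m$ independently and uniformly from $x_1,\ldots,x_n$.
\STATE Use KDE on $b_1,\ldots,b_m$ to get a weight $w_i$, as in \eqref{eq:weights}, for each density $f_i=\frac1m\sum_jk(a_i,b_j)$.
\STATE Draw $I_1,\ldots,I_t\in[m]$ independently with $\Pr[I_\ell=i]\propto w_i$, and compute each $f_{I_\ell}$ exactly.
\STATE \textbf{return} $n^2Z$, where $Z=\frac1t\sum_{\ell=1}^t\bar w f_{I_\ell}/w_{I_\ell}$ and $\bar w=\frac1m\sum_iw_i$.
\end{algorithmic}
\end{algorithm}

Let $\theta=s(K)/n^2$ be the average entry of $K$. The diagonal alone gives $\theta\ge1/n$. Let
\[
F=\frac1m\sum_{i}f_i=\frac1{m^2}\sum_{i,j}k(a_i,b_j)
\]
be the average entry of the sampled block. We show that $F$ is close to $\theta$ and that $Z$ is close to $F$. Both steps use the fact that a random variable $X\in[0,M]$ satisfies $\E[X^2]\le M\,\E[X]$.

\subsection{The Sampled Block}

\begin{lemma}\label{lem:block}
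$\E[F]=\theta$ and $\Var[F]\le3\theta^2\sqrt n/m$.
\end{lemma}

\begin{proof}
Each $k(a_i,b_j)$ is a uniformly random entry of $K$, so $\E[F]=\theta$. Let $g_r$ be the average of row $r$ of $K$. Since $K$ is PSD, the Cauchy--Schwarz inequality gives
\[
(ng_r)^2=(e_r^TK\one)^2\le(e_r^TKe_r)(\one^TK\one)=n^2\theta .
\]
So the numbers $g_r$ lie in $[0,\sqrt\theta]$ and have average $\theta$. Hence $\frac1n\sum_rg_r^2\le\theta^{3/2}$.

Expand $m^4\Var[F]$ as the sum of $\Cov[k(a_i,b_j),k(a_{i'},b_{j'})]$ over all $i,j,i',j'$. The terms with $i\ne i'$ and $j\ne j'$ vanish by independence. Each of the $m^2$ terms with $i=i'$ and $j=j'$ is at most $\E[k(a_i,b_j)^2]\le\theta$. In each of the remaining terms, of which there are at most $2m^3$, the two entries share exactly one sample. Given that this sample is $x_r$, they are independent with mean $g_r$, so the term is at most $\frac1n\sum_rg_r^2\le\theta^{3/2}$. Using $\theta\ge1/n$ and $m\ge\sqrt n$,
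\[
\Var[F]\le\frac\theta{m^2}+\frac{2\theta^{3/2}}m\le\theta^2\left(\frac n{m^2}+\frac{2\sqrt n}m\right)\le\frac{3\theta^2\sqrt n}m.\qedhere
\]
\end{proof}

\subsection{Approximating the Average of the Block}

\begin{lemma}\label{lem:rows}
Fix the outcome of lines 1 and 2, and suppose that every pair $(f_i,w_i)$ satisfies \eqref{eq:weights}. Then $\E[Z]=F$ and $\Var[Z]\le6F(F+\mu)/t$.
\end{lemma}

\begin{proof}
$Z$ is the mean of $t$ independent copies of $X=\bar wf_I/w_I$, where $\Pr[I=i]=w_i/(m\bar w)$. Thus $\E[X]=\frac1m\sum_if_i=F$. By \eqref{eq:weights}, $0\le X\le\bar w\le6(F+\mu)$, so $\E[X^2]\le6F(F+\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma~\ref{lem:block} and Chebyshev's inequality, $|F-\theta|\le\eps\theta/2$ except with probability $12/C$. All the weights satisfy \eqref{eq:weights} except with probability $1/10$. Fix an outcome of lines 1 and 2 for which both events hold. Then $F\le\frac32\theta$. Also, $F+\mu\le\frac52\mu n\theta$, because $\mu n\ge1$ and $n\theta\ge1$. Lemma~\ref{lem:rows} gives
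\[
\Var[Z]\le23\mu n\theta^2/t\le23\eps^2\theta^2/C,
\]
so $|Z-F|\le\eps\theta/2$ except with probability $92/C$. Altogether, $n^2Z\in(1\pm\eps)s(K)$ except with probability $104/C+1/10<1/4$. By a Chernoff bound, the median of $O(\log(1/\delta))$ runs fails with probability at most $\delta$.

One run reads at most $2m$ points. Line 2 takes time $O(dm\mu^{-p}\log m)$, and line 3 takes time $O(dmt)$. We chose $\mu$ so that $\mu^{-p}=\mu n=n^{p/(1+p)}$. Hence a run takes time $O(dmn^{p/(1+p)}(\log m+1/\eps^2))$. Substituting $m=O(\sqrt n/\eps^2)$ and $\log m=O(\log n+1/\eps^2)$ gives the stated bound.
\end{proof}

\subsection{Sample Complexity at High Probability}\label{sec:lower}

The proof of Theorem~\ref{thm:main} is complete. We now check that the factor $\log(1/\delta)$ in its sample count is needed when $\delta=1/n^{\Theta(1)}$. The instance is the planted cluster that \citet{bimw} use for their $\Omega(\sqrt n)$ lower bound.

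\begin{claim}
For the Gaussian kernel, approximating $s(K)$ within a factor of $2$ with probability $1-1/n^{\Theta(1)}$ requires reading $\Omega(\sqrt n\log n)$ points.
\end{claim}

\begin{proof}
The input $x_i=i\in\R$ has $s(K)\le2n$. Form a second input by moving each point to $0$ independently with probability $\rho=6/\sqrt n$. Except with probability $e^{-\Omega(\sqrt n)}$, at least $3\sqrt n$ points move, and then $s(K)\ge9n$. Consider an algorithm that reads at most $q$ points and fails with probability at most $\delta$. For each setting of its coins, with probability at least $(1-\rho)^q$ it reads no moved point and gives the same answer on both inputs. Therefore $(1-\delta)(1-\rho)^q\le\delta+e^{-\Omega(\sqrt n)}$. For $\delta=1/n^{\Theta(1)}$ this forces $q=\Omega(\sqrt n\log n)$.
\end{proof}

\section{Conclusion}

Sublinear time kernel summation follows from two rounds of sampling, one uniform and one weighted by crude density estimates. Positive semidefiniteness enters only through the fact that no row sum exceeds $\sqrt{s(K)}$. It would be interesting to know whether a single weighted round can also reach the exponent $(1+p)/2$ of \citet{ssx}.

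\appendix

\section{KDE with No Guarantee Below the Threshold}\label{app:promise}

This appendix is not used in the proof of Theorem~\ref{thm:main}. It treats a weaker reading of the KDE assumption than the one used in the earlier proofs: the answer may be arbitrary when $f<\mu$. (A query that exceeds its time bound is stopped.) If $p=0$, the cost does not depend on the threshold, so we may set the threshold to zero and nothing changes. For $p>0$ we use the following reduction, which adapts the neighbor sampling tree of \citet{biksz}.

\begin{claim}
Drop the last clause of Definition~\ref{def:fast}. After preprocessing in time $O(dm\mu^{-p}\log^4m)$, for any query $a$ one can compute in time $O(d\mu^{-p}\log^4m)$ a number $w>0$ that satisfies $f\le w\le400(f+\mu)$ with probability at least $3/4$.
\end{claim}

\begin{proof}
Place $b_1,\ldots,b_m$ at the leaves of a binary tree of depth $h=\lceil\log_2m\rceil$, and identify each node with the list of its leaves. Write $\sigma_v=\sum_{j\in v}k(a,b_j)$, and call $v$ \emph{dense} if $\sigma_v\ge\mu|v|/20$.

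For each internal node $v$ with left child $u$, build KDE structures on $v$ and on the concatenation of $v$ and $u$. Use threshold $\mu/40$, accuracy $1/(100h)$, and the median of $O(\log m)$ copies. If $v$ is dense, both densities are at least the threshold. The two answers then estimate $\sigma_u/\sigma_v=(\sigma_v+\sigma_u)/\sigma_v-1$ to within $1/(20h)$. Except with probability $1/20$, this holds at all dense nodes. We condition on such a set of answers, although only those along one path will be computed.

Walk down from the root, going left with the estimated probability (clipped to $[0,1]$, or $1/2$ if undefined). Let $q_j$ be the probability of reaching leaf $j$, and let $J$ be the leaf reached. Put
\[
Y=\frac{k(a,b_J)}{mq_J},\qquad w=20\max(Y,\mu).
\]
The time bounds follow by summing over the $h$ levels. Since $\E[Y]\le f$, Markov's inequality gives $Y\le20f$ except with probability $1/20$. This gives the upper bound on $w$. The lower bound is immediate if $f<\mu$, so assume $f\ge\mu$.

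Compare our walk with the exact walk, which goes left with probability $\sigma_u/\sigma_v$ and ends at leaf $j$ with probability $\pi_j=k(a,b_j)/(mf)$. The maximal non-dense nodes are disjoint, so their values $\sigma_v$ sum to at most $m\mu/20$. Hence the exact walk visits a non-dense node with probability at most $1/20$. The two walks can be coupled so that they separate at a dense node with probability at most $h\cdot\frac1{20h}=1/20$. Finally, the exact walk ends at a leaf with $\pi_j<q_j/20$ with probability at most $1/20$. If none of these three events occurs, then $Y=f\pi_J/q_J\ge f/20$, and so $w\ge f$. The five failure probabilities sum to at most $1/4$.
\end{proof}

With these weights and a larger constant $C$, the proof in Section~\ref{sec:sum} is unchanged, except that line 2 takes time $O(dm\mu^{-p}\log^5m)$. For $\delta=1/n^{\Theta(1)}$, the total time is $O(dn^{\frac12+\frac p{1+p}}\log^6(n)/\eps^4)$. This is still within \eqref{eq:old}, since $\frac p{1+p}<\frac{2p}{2+p}$ for $p>0$.

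\end{document}
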